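\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\F{{\mathbb F}}
\newcommand\OO{{\mathbb O}}
\newcommand\KK{{\mathbb K}}
\newcommand\kk{\Bbbk}
\newcommand\A{{\mathcal A}}
\newcommand\D{{\mathcal D}}
\newcommand\R{{\mathcal R}}
\newcommand\U{{\mathcal U}}
\newcommand\LL{{\mathcal L}}
\newcommand\Fun{{\mathcal F}}
\newcommand\n{{\mathfrak n}}
\newcommand\ii{{\mathbf i}}
\newcommand\av{\alpha^\vee}
\newcommand\ad{\mathop{\mathrm{ad}}\nolimits}
\newcommand\Frac{\mathop{\mathrm{Frac}}\nolimits}
\newcommand\qbinom[2]{\genfrac[]{0pt}{}{#1}{#2}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
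\numberwithin{equation}{section}

\title{\bf Quantized birational Weyl group actions\\ without the Ore condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuroki quantized the birational Weyl group actions of Noumi and Yamada for
quotient domains of $U_q^-$ of subexponential growth, with $q$ an indeterminate.
We construct the action for every quotient in which the Chevalley generators
are not zero divisors. This includes $U_q^-$ of indefinite type, which is not
an Ore domain. The quantum $\tau$-polynomials always generate an Ore subset,
and the localization at this subset is the smallest ring which carries the
action and inverts the generators. The construction is defined over
$\Z[q^{\pm1}]$, so it specializes to all roots of unity and all characteristics.
For ordinary enveloping algebras it works for every generalized Cartan matrix,
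symmetrizable or not. The key step is a Hartogs type theorem, which contains
the regularity of the quantum $\tau$-functions as its extremal case.
\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

B\"acklund transformations of Painlev\'e systems are birational, so their
quantizations should act on non-commutative rings of fractions. Such rings
exist only under an Ore condition, which has so far been taken as a hypothesis.
In this article we prove that the denominators produced by the Weyl group
always satisfy it.

Two cases are treated together. In the {\em $q$-case}, $A=[a_{ij}]_{i,j\in I}$
is a symmetrizable generalized Cartan matrix (GCM) and the basic algebra is the
lower part $U_q^-$ of the quantized enveloping algebra. In the {\em Lie case},
$A$ is any GCM and the basic algebra is $U(\n_-)$. The set $I$ is finite, and
$W$ is the Weyl group of $A$.

Sections \ref{sec:U} and \ref{sec:powers} contain the preparations on integral
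forms and non-integral powers. Sections \ref{sec:reg} and \ref{sec:Ore} treat
the universal action. The main theorem, Theorem \ref{thm:main}, is deduced
from them in Section \ref{sec:main}.

\subsection{Quantized birational Weyl group actions}

Noumi and Yamada \cite{NY} attached a birational action of $W$ to each Poisson
domain generated by elements satisfying the Serre relations. Kuroki
\cite[Theorem 4.3]{K1} quantized it with the help of the non-integral powers of
Iohara and Malikov \cite{IM}. Let $B$ be a quotient of $U_q^-$ with generators
$f_i\ne0$, and let $\A_B$ be obtained from $B$ by adjoining central parameters
$q^y$. His theorem assumes that $q$ is an indeterminate and that $B$ is a
tempered domain, that is, a domain of subexponential growth. Then $\A_B$ has a
skew field of fractions, and $W$ acts on it by $s_i(q^y)=q^{s_iy}$,
$s_i(f_i)=f_i$, and
\begin{equation}\label{eq:K}
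 s_i(f_j)=\sum_{r=0}^{-a_{ij}}q_i^{(r+a_{ij})(\av_i-r)}
 \qbinom{\av_i}{r}_{q_i}\ad(f_i)^r(f_j)f_i^{-r}\qquad(i\ne j).
\end{equation}
In indefinite type this excludes $U_q^-$ itself (Remark \ref{rem:nonOre}).

The strongest later result known to us is in the sequel \cite{K2}. There $B$
may be any quotient domain. However, if $B$ is not an Ore domain, the action is
defined on an algebra of functions containing the non-integral powers, rather
than on a ring of fractions. The same paper introduces quantum
$\tau$-functions and proves that they are polynomials, for symmetrizable $A$
over ${\mathbb C}$ or ${\mathbb C}(q)$.

In Section \ref{sec:main} we prove the following, in both cases and for every
root datum.
\begin{enumerate}
\item Let $B$ be any algebra over $\Q(q)$ (resp.\ $\Q$) generated by
 non-zero-divisors $f_i$ satisfying the $q$-Serre (resp.\ Serre) relations.
 The $\tau$-polynomials generate an Ore subset of non-zero-divisors in $\A_B$,
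 and $W$ acts by \eqref{eq:K} (resp.\ by its limit $q\to1$) on the
 localization $\LL_B$. No proper subring of $\LL_B$ containing $\A_B$ and the
 $f_i^{-1}$ is $W$-stable (Theorem \ref{thm:main}).
\item The action is defined over $\Z[q^{\pm1}]$ (resp.\ $\Z$). It can be
 specialized to any commutative ring, with $q$ any unit. It then descends to
 every quotient on which the formula for $s_i$ makes sense
 (Definition \ref{def:adm} and Theorem \ref{thm:main}).
\item If the algebra $B$ in 1 generates a skew field $K$, which need not be an
 Ore field of fractions, then the action extends to the skew field of rational
 functions of the parameters over $K$ (Theorem \ref{thm:field}).
\end{enumerate}
The hypothesis on the $f_i$ in 1 cannot be weakened, since $B$ has to be
embedded in a ring where they are invertible.

\subsection{Regularization of the action}

As in \cite{K2}, adjoin shift operators $\tau^\mu$ of the parameters to the
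universal polynomial algebra, and call the resulting ring $\D$.
In Section \ref{sec:reg} we prove the following.
\begin{enumerate}
\item If $z\in\D$ and $s_i(z)\in\D$ for all $i$, then $w(z)\in\D$ for all
 $w\in W$. Thus $W$ acts without denominators on the ring $\R$ of such
 elements. Moreover $\D$ is a localization of $\R$
 (Theorem \ref{thm:Hartogs}).
\item For symmetrizable $A$, the ranks of the homogeneous components of $\R$
 are the weight multiplicities of the integrable highest weight modules
 (Theorem \ref{thm:rank}).
\end{enumerate}
The $\tau$-functions generate the components of extremal weight. So the
regularity theorem of \cite{K2} is the extremal case of 1, and we obtain it
over $\Z[q^{\pm1}]$, and over $\Z$ for every GCM. The proof in \cite{K2} rests
on translation functors and an equivalence of Etingof and Kazhdan. Ours uses
representations of $\mathfrak{sl}_2$ instead.

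Several ideas come from elsewhere. The realization of the action on functions
of an integral weight (Section \ref{sec:fun}) is taken from \cite{K2}.
Restricting an operator between Verma modules to Verma submodules is the
mechanism of the dynamical Weyl group \cite{TV,EV}. Ginzburg and Riche
\cite{GR} related that group to the Gelfand--Graev action on differential
operators on the basic affine space. For complex semisimple Lie algebras,
Section \ref{sec:reg} should be regarded as a variant of their picture.
The definition of $\R$ is modelled on the upper bounds of cluster algebras
\cite{BFZ}. Integrality of the classical $\tau$-polynomials is remarked on in
\cite{NY}.

\section{Enveloping algebras and their integral forms}
\label{sec:U}

\subsection{GCM and Weyl group}

In the $q$-case, fix positive integers $d_i$ with $d_ia_{ij}=d_ja_{ji}$, and put
\[
 \OO=\Z[q^{\pm1}],\quad \F=\Q(q),\quad q_i=q^{d_i},\quad
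 [n]_i=(q_i^n-q_i^{-n})/(q_i-q_i^{-1}).
\]
(Rational $d_i$, as in \cite{K1}, are covered by renaming a root of $q$.)
In the Lie case, put $\OO=\Z$, $\F=\Q$, $q_i=1$, and $[n]_i=n$.
Tensor products are over $\OO$. Ore subsets are two-sided, and a
non-zero-divisor is neither a left nor a right zero divisor.

Let $P=\Z^I$, with coordinates $\lambda_i$ and standard basis $\Lambda_i$.
Put $P_+=\Z_{\geqq0}^I$ and $\rho=\sum_i\Lambda_i$. Let $Q$ be the free abelian
group on symbols $\alpha_i$, and put $Q_+=\sum_i\Z_{\geqq0}\alpha_i$. Write
$|\beta|$ for the sum of the coefficients of $\beta\in Q$. Define a
homomorphism $Q\to P$, $\beta\mapsto\bar\beta$, by $(\bar\alpha_j)_i=a_{ij}$.

The group $W$ is the Coxeter group on generators $s_i$ in which $s_is_j$
($i\neq j$) has order $m_{ij}=2,3,4,6,\infty$ for
$a_{ij}a_{ji}=0,1,2,3,\geqq4$ respectively.
It acts on $P$ by $s_i\lambda=\lambda-\lambda_i\bar\alpha_i$.

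\subsection{Verma relations and Verma modules}

Write $L_i$ and $R_i$ for left and right multiplication by $f_i$. Let $U$ be
the $\F$-algebra with generators $f_i$ ($i\in I$) and the ($q$-)Serre relations
\begin{equation}\label{eq:Serre}
 \prod_{s=0}^{-a_{ij}}\bigl(L_i-q_i^{2s+a_{ij}}R_i\bigr)f_j=0\qquad(i\ne j).
\end{equation}
Thus $U=U_q^-$ or $U=U(\n_-)$, where $\n_-$ is the Lie algebra defined by the
Serre relations. We grade $U=\bigoplus_{\beta\in Q_+}U_\beta$ by
$\deg f_i=\alpha_i$. The following facts are standard; see
\cite{Kac,L} and \cite[Sections 1 and 2.1]{K1}.
\begin{itemize}
\item[(U1)] $U$ is a domain, and the monoid generated by the $f_i$ is an Ore
 subset. We denote the localization by $\widetilde U$.
\item[(U2)] (Verma relations, \cite[39.3]{L}.) If $m_{ij}<\infty$ and
 $\lambda_i,\lambda_j\geqq0$, then
 \[
  f_i^{\lambda_i}f_j^{(s_i\lambda)_j}f_i^{(s_js_i\lambda)_i}\cdots
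  =f_j^{\lambda_j}f_i^{(s_j\lambda)_i}f_j^{(s_is_j\lambda)_j}\cdots,
 \]
 with $m_{ij}$ factors on each side. This is a statement in rank two, so it
 does not require $A$ to be symmetrizable.
\item[(U3)] For $\xi\in P$, the Verma module $M(\xi)=Uv_\xi$ is free of rank
 one over $U$. It carries operators $e_j$ determined by $e_jv_\xi=0$ and
 \[
  (e_jf_l-f_le_j)u=\delta_{jl}\,[(\xi-\bar\beta)_j]_j\,u
  \qquad(u\in U_\beta v_\xi).
 \]
 Hence $e_j$ lowers the degree by $\alpha_j$, and its matrix entries are
 Laurent polynomials in $q_j^{\xi_j}$ (polynomials in $\xi_j$ in the Lie case).
 If $n=\xi_i+1\geqq0$, then $v_{\xi-n\bar\alpha_i}\mapsto f_i^nv_\xi$ embeds
 $M(\xi-n\bar\alpha_i)$ in $M(\xi)$.
\item[(U4)] Let $A$ be symmetrizable and $\nu\in P_+$. Then
 $V(\nu)=M(\nu)/\sum_iUf_i^{\nu_i+1}v_\nu$ has no non-zero proper graded
 submodule (\cite[9.11, 10.4]{Kac}, \cite[6.2.3, 33.1.5]{L}).
\end{itemize}
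Fact (U4) is needed only for Theorem \ref{thm:rank}.

\subsection{Integral forms}

Consider first the $q$-case. For a word $\ii=(i_1,\dots,i_n)$ in $I$, let
$T_\ii$ be the $\OO$-algebra with generators $t_1,\dots,t_n$ and relations
$t_lt_h=q_{i_h}^{a_{i_hi_l}}t_ht_l$ for $h<l$. Put $\deg t_h=\alpha_{i_h}$.
Feigin's homomorphism \cite{IM,Be} is
\[
 \Psi_\ii:U\to T_\ii\otimes\F,\qquad f_i\mapsto\sum_{h:\,i_h=i}t_h .
\]
We put $\U=\{a\in U\mid\Psi_\ii(a)\in T_\ii\text{ for all }\ii\}$. The next
proof shows that this is the usual integral form of the quantum unipotent
coordinate ring.

In the Lie case, let $\n_\Z$ be the smallest Lie subring of $\n_-$ which
contains all $f_j$ and is stable under all $(\ad f_i)^r/r!$. Let $\U$ be the
subring of $U$ generated by $\n_\Z$.

In both cases $\U$ is a graded $\OO$-subalgebra of $U$ containing the $f_i$.

\begin{lemma}\label{lem:form}
\begin{enumerate}
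\item $\U_\beta$ is a free $\OO$-module, and $\U_\beta\otimes\F=U_\beta$.
\item In the $q$-case, if every word of length $|\beta|$ is a subsequence of
 $\ii$, then $\Psi_\ii:\U_\beta\to T_\ii$ is a split injection of
 $\OO$-modules.
\item For every $\OO$-module $N$, the maps $L_i$ and $R_i$ are injective on
 $\U\otimes N$. In particular, if $a\in U$ and $af_i\in\U$, then $a\in\U$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the $q$-case, $U$ is Lusztig's algebra $\mathbf f$ \cite[33.1.3]{L}. It has
a twisted coproduct, which is adjoint to the product under a non-degenerate
symmetric form \cite[1.2]{L}. Normalize the form by $(f_i,f_i)=1$, and put
$f_i^{(k)}=f_i^k/[k]_i!$. Then $(f_i^k,f_i^{(k)})=q_i^{k(k-1)/2}$
\cite[1.4.4]{L}. The map $\Psi_\ii$ is the iterated coproduct followed by the
projections $U\to\F[f_{i_h}]$ which kill the other generators, since both are
homomorphisms and they agree on each $f_i$. Hence, as in \cite{Be}, the
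coefficient of $t_1^{k_1}\cdots t_n^{k_n}$ in $\Psi_\ii(a)$ is a power of $q$
times $(a,f_{i_1}^{(k_1)}\cdots f_{i_n}^{(k_n)})$.

So $\U_\beta$ is the dual lattice of the $\OO$-span of the divided power
monomials of degree $\beta$. That span is free on the canonical basis of
$U_\beta$ \cite[14.4.3]{L}, which gives 1. Under the assumption of 2 it is
spanned by the monomials along $\ii$. Then $\Psi_\ii:\U_\beta\to(T_\ii)_\beta$
is the transpose of a surjection between free modules of finite rank, which
gives 2. Choose such an $\ii$ containing $i$. Then $\U_\beta\otimes N$ embeds in
$T_\ii\otimes N$. Multiplication by $\Psi_\ii(f_i)$ on either side is injective
there, as one sees from lexicographic leading terms. This gives the first
assertion of 3.

In the Lie case, $\n_\Z$ is graded, spans $\n_-$, and lies in the ring generated
by the $f_j^k/k!$. So its components are free of finite rank, and the one of
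degree $\alpha_i$ is $\Z f_i$. By the Poincar\'e--Birkhoff--Witt theorem, the
ordered monomials in a homogeneous basis of $\n_\Z$ form a basis of $\U$. This
gives 1. If $f_i$ is placed first (resp.\ last), then $L_i$ (resp.\ $R_i$) maps
this basis injectively into itself. This gives the first assertion of 3.

The last assertion is the case $N=\F/\OO$.
\end{proof}

\subsection{Divided adjoint action}

Fix $i\in I$. For $\beta=\sum_jn_j\alpha_j\in Q_+$ put
$m=m_i(\beta)=-\sum_{j\ne i}a_{ij}n_j$. For $a\in U_\beta$ and $r\geqq0$ define
\begin{equation}\label{eq:delta}
 \delta_i^{[r]}(a)=\frac1{c_r}\prod_{s=0}^{r-1}\bigl(L_i-q_i^{2s-m}R_i\bigr)a,
\end{equation}
where $c_r=\prod_{s=1}^r(1-q_i^{2s})$ in the $q$-case and $c_r=r!$ in the Lie
case. Let $Z=L_iR_i^{-1}$ be conjugation by $f_i$ on $\widetilde U$.

\begin{lemma}\label{lem:delta}
\begin{enumerate}
\item $\delta_i^{[r]}(U_\beta)=0$ for $r>m$. In the $q$-case, each element of
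 $U_\beta$ is a sum of eigenvectors of $Z$ with eigenvalues $q_i^{2s-m}$,
 $0\leqq s\leqq m$.
\item $\delta_i^{[r]}(\U_\beta)\subset\U$. In the $q$-case, \eqref{eq:delta}
 with $\Psi_\ii(f_i)$ in place of $f_i$ maps $(T_\ii)_\beta$ into $T_\ii$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the Lie case $\delta_i^{[r]}=(\ad f_i)^r/r!$, and both statements follow
from the Leibniz rule.

Consider the $q$-case. By \eqref{eq:Serre}, $f_j$ ($j\ne i$) is a sum of
eigenvectors of $Z$ with eigenvalues $q_i^{2s+a_{ij}}$,
$0\leqq s\leqq-a_{ij}$. Since $Z$ is an automorphism fixing $f_i$, we obtain 1.

For 2 it suffices to prove the assertion on $T_\ii$. Put $f=\Psi_\ii(f_i)$ and
$E(u)=\sum_{r\geqq0}u^r/c_r$, with $u$ a central variable. The $q$-binomial
theorem gives
\[
 \sum_{r\geqq0}u^r\delta_i^{[r]}(y)=E(uf)\,y\,E(q_i^{-m}uf)^{-1}
 \qquad(y\in(T_\ii)_\beta).
\]
Its non-commutative form gives $E(uf)=E(ut_{h_1})\cdots E(ut_{h_k})$, where
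$h_1<\dots<h_k$ are the positions of $i$ in $\ii$. Let $T'$ be the $\OO$-span of
the monomials with degree in $\beta+\Z\alpha_i$. It is enough to show that, for
$i_h=i$, the map $y\mapsto E(ut_h)\,y\,E(q_i^{-m}ut_h)^{-1}$ preserves
$T'[[u]]$.

A monomial $y\in T'$ satisfies $t_hy=q_i^eyt_h$ with $e\equiv m\pmod2$, by the
relations of $T_\ii$. Its image is $y\,E(q_i^eut_h)E(q_i^{-m}ut_h)^{-1}$.
Since $E(q_i^2u)=(1-u)E(u)$, this is $y$ times a finite product of factors
$(1-q_i^{l}ut_h)^{\pm1}$ with $l\in\Z$. So it lies in $T'[[u]]$.
\end{proof}

Expanding $\delta_i^{[m+1]}(a)=0$ shows that $f_i^{m+1}a\in\U f_i$ and
$af_i^{m+1}\in f_i\,\U$ for $a\in\U_\beta$. By iteration, the powers of $f_i$
form an Ore subset of $\U$, and so does the monoid generated by all the $f_i$.
Denote the localizations by $\U[f_i^{-1}]\subset\widetilde\U\subset\widetilde U$.
Lemma \ref{lem:form} gives
\begin{equation}\label{eq:Gauss}
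 \U[f_i^{-1}]\cap U=\U .
\end{equation}

\section{Non-integral powers}
\label{sec:powers}

\subsection{Conjugation on the integral form}

In the $q$-case put $C=\OO[x_i^{\pm1}\mid i\in I]$ and
$x_i(\lambda)=q_i^{\lambda_i}$. In the Lie case put $C=\Z[x_i\mid i\in I]$ and
$x_i(\lambda)=\lambda_i$. Then $C$ is a ring of functions on $P$, stable under
$W$ and under translations. Let $C_i$ be the subring of elements involving only
$x_i$. A non-zero Laurent polynomial cannot vanish on a product of infinite
sets, so we have the following density property.
\begin{itemize}
\item[(D)] Let $V$ be an $\F$-vector space. An element of $V\otimes C$ which
 vanishes on a half-space $\{\lambda\in P\mid\lambda_i\leqq n_0\}$ is zero.
\end{itemize}

The next lemma is an integral version of a formula of Iohara and Malikov
\cite{IM}.

\begin{lemma}\label{lem:gamma}
There is an $\OO$-algebra homomorphism $\gamma_i:\U\to\U[f_i^{-1}]\otimes C_i$
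with $\gamma_i(a)(\lambda)=f_i^{\lambda_i}af_i^{-\lambda_i}$ for all
$\lambda\in P$. For $a\in\U_\beta$ and $m=m_i(\beta)$ it is given by
\begin{equation}\label{eq:gamma}
 \gamma_i(a)=\sum_{r=0}^mg_{m,r}(x_i)\,\delta_i^{[r]}(a)f_i^{-r},
\end{equation}
where $g_{m,r}(x)=q_i^{mr}x^{-m}\prod_{s=0}^{r-1}(1-q_i^{-2s}x^2)$ in the
$q$-case and $g_{m,r}(x)=\prod_{s=0}^{r-1}(x-s)$ in the Lie case.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:delta} and (D), we only have to check that the value of
\eqref{eq:gamma} at $\lambda$ is $Z^na$, where $n=\lambda_i$. In the Lie case
this is the binomial expansion of $(1+(Z-1))^na$.

In the $q$-case put $p=q_i^2$. For $h\geqq0$ and $n\in\Z$ we have
\[
 p^{hn}=\sum_{r=0}^h\frac1{c_r}\prod_{s=0}^{r-1}(1-p^{n-s})(p^h-p^s).
\]
Indeed, for $n\geqq0$ and $p$ a prime power, this counts the $h\times n$
matrices over the field with $p$ elements according to their rank. Both sides
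are polynomials in $p^n$ over $\Q(p)$, so the identity holds in general.
Multiplying by $q_i^{-mn}$, we find that
\[
 Z^n=\sum_{r=0}^m\frac{g_{m,r}(q_i^n)}{c_r}\prod_{s=0}^{r-1}(Z-q_i^{2s-m})
\]
on each eigenvector with eigenvalue $q_i^{2h-m}$, $0\leqq h\leqq m$.
Now apply Lemma \ref{lem:delta}.
\end{proof}

\subsection{Weyl group action on difference operators}
\label{sec:fun}

We recall the construction of \cite{K2} in the form needed below. Let $\Fun$ be
the ring of all functions $P\to\widetilde U$. It acts on itself by left
multiplication. Define further operators on $\Fun$ by
\[
 (\tau^\mu\varphi)(\lambda)=\varphi(\lambda+\mu)\quad(\mu\in P),\qquad
 (\dot s_i\varphi)(\lambda)=f_i^{\lambda_i}\varphi(s_i\lambda).
\]
The operators $a\tau^\mu$ ($a\in\Fun$) span a ring
$\widehat\D=\bigoplus_\mu\Fun\tau^\mu$. The sum is direct, as one sees by
applying it to functions supported at one point.

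\begin{lemma}\label{lem:Coxeter}
The operators $\dot s_i$ satisfy the defining relations of $W$.
\end{lemma}

\begin{proof}
Clearly $\dot s_i^2=1$. If $m_{ij}<\infty$, then $(\dot s_i\dot s_j)^{m_{ij}}$
is multiplication by a function $c$. Its value $c(\lambda)$ is the left-hand
side of (U2) times the inverse of the right-hand side. So $c(\lambda)=1$ when
$\lambda_i,\lambda_j\geqq0$. From $\dot s_ic\,\dot s_i=c^{-1}$ we get
$f_i^{\lambda_i}c(s_i\lambda)f_i^{-\lambda_i}=c(\lambda)^{-1}$, and likewise for
$j$. Hence the set where $c=1$ is stable under the finite group
$\langle s_i,s_j\rangle$. Every orbit of this group meets the region
$\lambda_i,\lambda_j\geqq0$, so $c=1$.
\end{proof}

Thus $W$ acts on the ring $\widehat\D$ by $s_i(z)=\dot s_iz\dot s_i$. Explicitly,
\begin{equation}\label{eq:action}
 s_i(a\tau^\mu)=a'\tau^{s_i\mu},\qquad
 a'(\lambda)=f_i^{\lambda_i}\,a(s_i\lambda)\,f_i^{\mu_i-\lambda_i}.
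\end{equation}
In particular $s_i(\tau^\mu)=f_i^{\mu_i}\tau^{s_i\mu}$, and $s_i(a)=\gamma_i(a)$
for $a\in\U$. By (D) we have the subrings
\[
 \A=\U\otimes C\subset\Fun,\qquad
 \D=\bigoplus_{\mu\in P}\A\tau^\mu\subset\widehat\D .
\]
They are not $W$-stable in general, but Lemma \ref{lem:gamma} gives
\begin{equation}\label{eq:onepole}
 s_i(\D)\subset\bigoplus_{\mu\in P}\bigl(\U[f_i^{-1}]\otimes C\bigr)\tau^\mu .
\end{equation}

\section{Regularization of the action}
\label{sec:reg}

We study the subring
\[
 \R=\{\,z\in\D\mid s_i(z)\in\D\text{ for all }i\in I\,\}.
\]
If $a$ takes values of degree $\beta\in Q$, we give $a\tau^\mu$ the
{\em bidegree} $(\nu,\beta)$, where $\nu=\mu+\bar\beta$. By \eqref{eq:action},
$s_i$ changes this bidegree to $(\nu,\beta+\mu_i\alpha_i)$. So $s_i$ permutes
the bidegrees and keeps $\nu$ fixed. It follows that $\R$ is the direct sum of
its homogeneous components $\R_{\nu,\beta}$. These are $C$-modules.

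\subsection{A criterion for one reflection}

Let $z=a\tau^\mu\in\D$ have bidegree $(\nu,\beta)$. For $\lambda\in P$ put
\[
 u_z(\lambda)=a(\lambda)v_\xi\in M(\xi),\qquad\xi=-\lambda-\mu-\rho .
\]
By (U3), for any $j$ and $r$ we have $e_j^ru_z(\lambda)=b(\lambda)v_\xi$ with
some $b\in U\otimes C$. So (D) applies to these vectors. Put
$r_i=\max(\nu_i+1,0)$.

\begin{lemma}\label{lem:crit}
We have $s_i(z)\in\D$ if and only if $e_i^{r_i}u_z(\lambda)=0$ for all
$\lambda\in P$.
\end{lemma}

\begin{proof}
Write $s_i(z)=a'\tau^{s_i\mu}$. For $\lambda\in P$ put
\[
 n=-\lambda_i,\qquad n'=n-\mu_i=\xi_i+1,\qquad h=n-\nu_i-1=(\xi-\bar\beta)_i .
\]
Then \eqref{eq:action} reads
\begin{equation}\label{eq:key}
 a'(s_i\lambda)\,f_i^{n'}=f_i^{n}\,a(\lambda).
\end{equation}
Let $H$ be the half-space of those $\lambda$ for which $n\geqq0$, $h\geqq0$, and
$n'$ exceeds the coefficient of $\alpha_i$ in $\beta$. By \eqref{eq:onepole}
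and \eqref{eq:Gauss}, $a'$ lies in $\A$ if and only if it lies in $U\otimes C$.
By (D) for $V=\widetilde U/U$, this means that $a'(s_i\lambda)\in U$ for all
$\lambda\in H$. Using (D) once more, we are reduced to proving
\[
 a'(s_i\lambda)\in U\iff e_i^{r_i}u_z(\lambda)=0\qquad(\lambda\in H).
\]

Let $M'=Uf_i^{n'}v_\xi$, which is a submodule of $M(\xi)$ by (U3). Let $\bar u$
be the image of $u_z(\lambda)$ in $M(\xi)/M'$. By \eqref{eq:key}, the left
condition says that $f_i^n\bar u=0$. By the choice of $H$, the submodule $M'$
vanishes in degree $\beta-r_i\alpha_i$. So the right condition says that
$e_i^{r_i}\bar u=0$.

On $M(\xi)/M'$ the operator $e_i$ is locally nilpotent for reasons of degree,
and $f_i$ is locally nilpotent because its powers form an Ore subset of $U$.
Hence $M(\xi)/M'$ is a direct sum of finite dimensional simple modules over the
(quantum) $\mathfrak{sl}_2$ attached to $i$. The vector $\bar u$ has weight
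$h\geqq0$. Each of its non-zero components lies in a simple module of highest
weight $h+2l$ with $l\geqq0$. This component is killed by $f_i^n$ exactly when
$n>h+l$, and by $e_i^{r_i}$ exactly when $r_i>l$. Both inequalities are
equivalent to $l\leqq\nu_i$.
\end{proof}

In particular $\R_{\nu,\beta}=0$ unless $\nu\in P_+$.

\subsection{Stability under the Weyl group}

\begin{theorem}\label{thm:Hartogs}
\begin{enumerate}
\item The ring $\R$ is $W$-stable. Equivalently, $\R=\bigcap_{w\in W}w(\D)$.
\item We have $\tau^\nu\in\R$ for all $\nu\in P_+$. For each $z\in\D$ there is
 $\nu\in P_+$ such that $\tau^\nu z$ and $z\tau^\nu$ belong to $\R$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $z=a\tau^\mu\in\R_{\nu,\beta}$ and $z'=s_i(z)=a'\tau^{s_i\mu}$. Then
$z'\in\D$ and $s_i(z')=z\in\D$. It remains to show that $s_j(z')\in\D$ for
$j\ne i$.

Keep the notation of the previous proof, and let $\lambda\in H$. The vector
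$u_{z'}(s_i\lambda)$ lies in the Verma module of highest weight
$-s_i\lambda-s_i\mu-\rho=\xi-n'\bar\alpha_i$. By \eqref{eq:key}, the embedding
of this module in $M(\xi)$ sends it to
\[
 a'(s_i\lambda)f_i^{n'}v_\xi=f_i^nu_z(\lambda).
\]
The operator $e_j$ commutes with $f_i$, and $e_j^{r_j}u_z(\lambda)=0$ by
Lemma \ref{lem:crit}. Therefore $e_j^{r_j}u_{z'}(s_i\lambda)=0$ for
$\lambda\in H$, and by (D) for all $\lambda$. Since $z$ and $z'$ have the same
$\nu$, Lemma \ref{lem:crit} gives $s_j(z')\in\D$. This proves 1.

For 2, recall that $s_i(\tau^\nu)=f_i^{\nu_i}\tau^{s_i\nu}$. This lies in $\D$
if $\nu_i\geqq0$. By \eqref{eq:onepole}, its products with $s_i(z)$ on either
side lie in $\D$ once $\nu_i$ is large. So any $\nu$ with sufficiently large
coordinates will do.
\end{proof}

For $w\in W$ and $\mu\in P$ define $\phi_{w,\mu}\in\Fun$ by
$w(\tau^\mu)=\phi_{w,\mu}\tau^{w\mu}$. The elements $w(\tau^\nu)$ with
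$\nu\in P_+$ are the quantum $\tau$-functions of \cite{K2}.

\begin{cor}\label{cor:tau}
For $\nu\in P_+$ and $w\in W$ we have $\phi_{w,\nu}\in\A$. The homogeneous
component of $\R$ containing $w(\tau^\nu)$ is equal to $C\,w(\tau^\nu)$.
\end{cor}

\begin{proof}
Apply $w$ to $\R_{\nu,0}=C\tau^\nu$.
\end{proof}

\subsection{Ranks of the homogeneous components}

\begin{theorem}\label{thm:rank}
Let $A$ be symmetrizable and $\nu\in P_+$. Then the rank of $\R_{\nu,\beta}$
over $C$ is the dimension of the part of degree $\beta$ of $V(\nu)$.
\end{theorem}

\begin{proof}
Let $\KK$ be the field of fractions of $C$, and put $\mu=\nu-\bar\beta$.
Substituting $\xi=-\lambda-\mu-\rho$ in (U3), we obtain $\KK$-linear operators
$e_j$ on $M=\U\otimes\KK$. By Lemma \ref{lem:crit}, the rank in question is the
dimension of the common kernel of the $e_i^{\nu_i+1}$ on $M_\beta$.

Let $\mathcal E$ be a second copy of the algebra $\U\otimes\KK$, with generators
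renamed $e_j$. It acts on $M$, since the operators $e_j$ satisfy the Serre
relations. For each $\eta\in Q_+$, the pairing
$\mathcal E_\eta\times M_\eta\to M_0=\KK$ is perfect. Indeed, evaluate its
determinant at a point where all $\xi_j\geqq|\eta|$. There $M(\xi)$ and $V(\xi)$
agree in degree $\eta$, so the value is non-zero by (U4).

It follows that the common kernel is the orthogonal complement of the part of
degree $\beta$ of $\sum_i\mathcal E e_i^{\nu_i+1}$. The quotient of $\mathcal E$
by this left ideal has the same graded dimension as $V(\nu)$.
\end{proof}

\begin{example}
The ring $\R$ is in general larger than the ring generated by $C$ and the
$\tau$-functions. Take the Lie case of type $A_1^{(1)}$, with $I=\{0,1\}$, and
\[
 z=\bigl((1+x_1)f_1f_0+(1-x_1)f_0f_1\bigr)\tau^{\Lambda_0}.
\]
Its bidegree is $(\Lambda_0,\alpha_0+\alpha_1)$. We have
$e_1f_1f_0v_\xi=(1-\lambda_1)f_0v_\xi$ and
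$e_1f_0f_1v_\xi=-(1+\lambda_1)f_0v_\xi$, so $e_1u_z=0$. Also $e_0^2u_z=0$ for
reasons of degree. Hence $w(z)\in\D$ for all $w$. On the other hand, the part
with $\nu=\Lambda_0$ of the smaller ring is $\sum_wC\,w(\tau^{\Lambda_0})$. It
meets $\A\tau^{\Lambda_0}$ only in $C\tau^{\Lambda_0}$, because the stabilizer of
$\Lambda_0$ is $\{1,s_1\}$.
\end{example}

\section{Localization at the $\tau$-polynomials}
\label{sec:Ore}

By a {\em $\tau$-polynomial} we mean a translate
$\tau^\kappa\phi_{w,\nu}\tau^{-\kappa}$, where $w\in W$, $\nu\in P_+$, and
$\kappa\in P$. Let $S\subset\A$ be the monoid which they generate. It contains
$f_i=\phi_{s_i,\Lambda_i}$.

Let $G$ be the group of units of $\widetilde\U$ generated by the $f_i$. By
\eqref{eq:action} and induction on the length of $w$, each $\phi_{w,\mu}$ takes
values in $G$. Therefore
\begin{equation}\label{eq:units}
 \sigma(\lambda)\in G\qquad(\sigma\in S,\ \lambda\in P).
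\end{equation}
In particular the elements of $S$ are invertible in $\Fun$.

\begin{theorem}\label{thm:Ore}
The monoid $S$ is an Ore subset of $\A$. The localization $\LL=S^{-1}\A$ is the
smallest $W$-stable subring of $\Fun$ which contains $\A$ and the $f_i^{-1}$.
\end{theorem}

\begin{proof}
The set $\widehat S=\bigcup_\kappa\tau^\kappa S$ is the monoid generated by the
$\tau^\kappa$ ($\kappa\in P$) and the $w(\tau^\nu)$ ($w\in W$, $\nu\in P_+$).
We claim that every $g\in\widehat S$ has the following property.
\begin{itemize}
\item[($*$)] For each $z\in\D$ there is $g'\in\widehat S$ with
 $g'zg^{-1}\in\D$.
\end{itemize}
If $g_1$ and $g_2$ have this property, then so does $g_1g_2$: apply it first
for $g_2$ and then for $g_1$. It is trivial for $g=\tau^\kappa$. Let
$g=w(\tau^\nu)$. By Theorem \ref{thm:Hartogs}, there is $\nu'\in P_+$ with
$\tau^{\nu'}z\in\R$, and then $w^{-1}(\tau^{\nu'}z)\,\tau^{-\nu}\in\D$. By the
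same theorem, there is $\nu''\in P_+$ with
$\tau^{\nu''}\,w^{-1}(\tau^{\nu'}z)\,\tau^{-\nu}\in\R$. Applying $w$, we obtain
\[
 w(\tau^{\nu''})\,\tau^{\nu'}\,z\,g^{-1}\in\R\subset\D .
\]
This proves the claim.

Now take $z=a\in\A$ and $g=\sigma\in S$, and write $g'=\tau^\kappa\sigma'$ with
$\sigma'\in S$. Then $\sigma'a\sigma^{-1}\in\D\cap\Fun=\A$. This is the left Ore
condition. Theorem \ref{thm:Hartogs} is symmetric in left and right, so
reversing all products proves the right Ore condition. Thus $\LL$ is a subring
of $\Fun$, and it is stable under translations.

The ring $\bigoplus_\mu\LL\tau^\mu$ is generated by $\R$ and the elements
$w(\tau^\nu)^{-1}$ with $w\in W$, $\nu\in P_+$. Indeed, the ring generated by
these contains all $\tau^\kappa$, hence $\D$ by Theorem \ref{thm:Hartogs}, and
also the inverses of the $\tau$-polynomials. This set of generators is
$W$-stable. So $\LL=\Fun\cap\bigoplus_\mu\LL\tau^\mu$ is $W$-stable.

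Finally, let $\LL'$ be a $W$-stable subring of $\Fun$ containing $\A$ and the
$f_i^{-1}$. The definition of $\phi_{w,\mu}$ gives
\[
 \phi_{ws_i,\mu}=w(f_i)^{\mu_i}\phi_{w,s_i\mu},\qquad
 \tau^{w\kappa}\phi_{w,\nu}\tau^{-w\kappa}=\phi_{w,\kappa}^{-1}\phi_{w,\kappa+\nu}.
\]
By the first identity and induction, all $\phi_{w,\mu}$ ($\mu\in P$) are units
of $\LL'$. By the second, so are all $\tau$-polynomials. Hence
$\LL\subset\LL'$.
\end{proof}

\section{Quantized birational Weyl group actions}
\label{sec:main}

\subsection{Admissible algebras}

Let $\kk\ne0$ be a commutative $\OO$-algebra. Let $B=(\U\otimes\kk)/J$ be a
non-zero quotient ring in which the $f_i$ are non-zero-divisors. They generate
an Ore subset of $B$, since they do so in $\U$. Let $\widetilde B\supset B$ be
the localization and $\pi:\widetilde\U\to\widetilde B$ the natural map.

\begin{definition}\label{def:adm}
We call $B$ {\em admissible} if, for each $i$, the $\kk$-linear extension
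$\U\otimes\kk\to\widetilde B\otimes C_i$ of $(\pi\otimes1)\gamma_i$ vanishes on
$J$.
\end{definition}

This says only that formula \eqref{eq:gamma} is well defined on $B$.

\begin{lemma}\label{lem:adm}
The following algebras are admissible.
\begin{enumerate}
\item Every non-zero quotient of $\U\otimes\kk$ in which the $f_i$ are
 non-zero-divisors, if $\kk$ is a field in which $q$ is not a root of unity
 (in the Lie case, a field of characteristic zero). In particular, every
 non-zero algebra over a field $\kk\supset\F$ generated by non-zero-divisors
 satisfying \eqref{eq:Serre}.
\item $\U\otimes\kk$, for any $\kk$.
\item In the $q$-case, the image of $\U\otimes\kk$ in $T_\ii\otimes\kk$, for any
 $\kk$ and any word $\ii$ in which all elements of $I$ occur.
\end{enumerate}
\end{lemma}

\begin{proof}
In 1, the image of an element of $J$ is a (Laurent) polynomial in $x_i$ with
coefficients in $\widetilde B$. By Lemma \ref{lem:gamma} it vanishes at
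$x_i=q_i^n$ (resp.\ $x_i=n$) for all $n\in\Z$. These are infinitely many
elements of $\kk$, so it is zero. Statement 2 follows from
Lemma \ref{lem:form}. In 3, the $f_i$ are non-zero-divisors by leading terms.
The ideal $J$ is graded, and it is stable under all $\delta_i^{[r]}$ by
Lemma \ref{lem:delta}. Now use \eqref{eq:gamma}.
\end{proof}

\subsection{The action on the localization}

Fix a root datum. This is a free $\Z$-module $Y$ of finite rank with elements
$\av_i\in Y$ and linear forms $\langle\,\cdot\,,\alpha_j\rangle:Y\to\Z$ such that
$\langle\av_i,\alpha_j\rangle=a_{ij}$. The group $W$ acts on $Y$ by
$s_iy=y-\langle y,\alpha_i\rangle\av_i$.

In the $q$-case let $C_Y=\bigoplus_{y\in Y}\OO q^y$ be the group algebra of $Y$.
In the Lie case let $C_Y$ be the symmetric algebra of $Y$. The homomorphism
$C\to C_Y$ with $x_i\mapsto q^{d_i\av_i}$ (resp.\ $x_i\mapsto\av_i$) is
$W$-equivariant. Put $\A_B=B\otimes C_Y$, and write $\pi:\A\to\A_B$ for the
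induced map.

\begin{theorem}[quantized birational Weyl group action]\label{thm:main}
Let $B$ be an admissible algebra.
\begin{enumerate}
\item $\pi(S)$ is an Ore subset of $\A_B$ consisting of non-zero-divisors. Thus
 $\A_B$ is a subring of $\LL_B=\pi(S)^{-1}\A_B$.
\item There is a unique action of $W$ on $\LL_B$ by $\kk$-algebra automorphisms
 which extends the action on $C_Y$ and satisfies
 \[
  s_i(\pi(a))=\sum_{r=0}^{m}\pi\bigl(g_{m,r}(x_i)\,\delta_i^{[r]}(a)\bigr)f_i^{-r}
  \qquad(a\in\U_\beta,\ m=m_i(\beta)).
 \]
\item No proper subring of $\LL_B$ containing $\A_B$ and the $f_i^{-1}$ is
 $W$-stable.
\item If $B$ is an Ore domain, the action extends to the skew field of
 fractions $\Frac\A_B$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose a basis $y_1,\dots,y_n$ of $Y$. The substitution
$q^{y_l}\mapsto1+\epsilon_l$ (resp.\ $y_l\mapsto\epsilon_l$) embeds $\A_B$ in
$\widetilde B[[\epsilon_1,\dots,\epsilon_n]]$. For $\sigma\in S$, the constant
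term of $\pi(\sigma)$ is $\pi(\sigma(0))$, which is a unit of $\widetilde B$ by
\eqref{eq:units}. So $\pi(\sigma)$ is a unit of the power series ring, and hence
a non-zero-divisor of $\A_B$.

Each $b\in\A_B$ is a finite sum $\sum_l\pi(a_l)z_l$ with $a_l\in\A$ and $z_l$
central. Given $\sigma\in S$, Theorem \ref{thm:Ore} provides a common left
denominator $\sigma'\in S$ for the elements $a_l\sigma^{-1}$. Then
$\pi(\sigma')b\in\A_B\pi(\sigma)$. The right Ore condition is proved in the same
way. This gives 1, and $\pi$ extends to a homomorphism $\LL\to\LL_B$.

By admissibility, the formula in 2 defines a $\kk$-algebra homomorphism
$B\to\LL_B$. Together with the action of $s_i$ on the central elements coming
from $C_Y$, it gives a homomorphism $s_i^B:\A_B\to\LL_B$ with
$s_i^B\pi=\pi s_i$ on $\A$. For $\sigma\in S$, the element $s_i(\sigma)$ is a
unit of $\LL$, so $s_i^B(\pi(\sigma))$ is a unit of $\LL_B$. Hence $s_i^B$
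extends uniquely to an endomorphism of $\LL_B$, and $s_i^B\pi=\pi s_i$ on $\LL$.
The ring $\LL_B$ is generated by $\pi(\LL)$ and the images of $\kk$ and $C_Y$.
The defining relations of $W$ hold on each of these, hence on $\LL_B$.
This proves 2.

The inverse image in $\LL$ of a $W$-stable subring containing $\A_B$ and the
$f_i^{-1}$ is all of $\LL$, by Theorem \ref{thm:Ore}. This gives 3. Finally, a
(Laurent) polynomial ring over an Ore domain is an Ore domain. So in 4 the rings
$\A_B$ and $\LL_B$ have the same skew field of fractions, and automorphisms of
$\LL_B$ extend to it.
\end{proof}

\begin{remark}
In the $q$-case let $\kk=\F$ and $a=f_j$ with $j\ne i$, so that $m=-a_{ij}$. Then
\[
 c_r\,\delta_i^{[r]}(f_j)=\ad(f_i)^r(f_j),\qquad
 \frac{g_{m,r}(q_i^n)}{c_r}=q_i^{(r-m)(n-r)}\qbinom nr_{q_i}.
\]
Thus the formula in Theorem \ref{thm:main} becomes \eqref{eq:K}. Tempered
domains are Ore domains, so \cite[Theorem 4.3]{K1} is contained in part 4.
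\end{remark}

\begin{example}
In the $q$-case of type $A_2$ with $d_1=d_2=1$, the element
$f_{12}=(f_1f_2-q^{-1}f_2f_1)/(1-q^2)$ belongs to $\U$, and
\[
 s_1(f_2)=x_1^{-1}f_2+q(x_1^{-1}-x_1)f_{12}f_1^{-1}.
\]
This makes sense for every value of $q$. At a root of unity the numbers $q^n$
form a finite set, so the formula cannot be recovered there by interpolating
integral powers. At $q=1$ the algebra $\U\otimes\kk$ is commutative, and we
obtain an ordinary birational action; compare the actions arising from geometric
crystals \cite{BK}.
\end{example}

\begin{remark}\label{rem:nonOre}
If $A$ is indecomposable, symmetrizable, and of indefinite type, then $U$ is not
an Ore domain. Indeed, by \cite[Theorem 5.6 and Corollary 11.12]{Kac}, $\n_-$
contains a free Lie algebra on two homogeneous elements $y,y'$. The algebra
$U(\n_-)$ is a free right module over the free associative algebra on $y,y'$.
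So $ay=a'y'$ forces $a=a'=0$. Now lift $y,y'$ to the form of $U_q^-$ over the
local ring at $q=1$ \cite[Lemma 1.4]{K1}. A non-trivial relation $ay=a'y'$ in
$U_q^-$ could be rescaled so as to specialize to a non-trivial relation at
$q=1$. Hence there is none. Theorem \ref{thm:main} nevertheless applies to
$B=U$.
\end{remark}

\subsection{Actions on skew fields}

In \cite{K1} a quantized birational action means an action on a skew field.
Such actions also exist without the Ore condition.

\begin{theorem}\label{thm:field}
Let $\kk$ be a field.
\begin{enumerate}
\item Assume $\kk\supset\F$. Let $K$ be a skew field generated over the central
 subfield $\kk$ by non-zero elements $f_i$ satisfying \eqref{eq:Serre}, and let
 $B$ be the $\kk$-subalgebra generated by them. Then the action on $\LL_B$
 extends to $\Frac(K\otimes C_Y)$.
\item In the $q$-case let $B=\U\otimes\kk$, with $q\in\kk^\times$ arbitrary.
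 Then the action on $\LL_B$ extends to a skew field generated by $\A_B$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. The ring $K\otimes C_Y$ is a (Laurent) polynomial ring over $K$, hence a
Noetherian domain. Regard it as a ring of functions on
$X=\mathrm{Hom}(Y,\Z)$. Call a subset of $X$ {\em thin} if some non-zero element
of $K\otimes C_Y$ vanishes on it. Thin sets are closed under finite unions and
under $W$, and $X$ is not thin. Let $\mathcal G$ be the ring of functions
$X\to K$ modulo those with thin support. Non-zero elements of $K\otimes C_Y$
become units in $\mathcal G$. So $\mathcal K=\Frac(K\otimes C_Y)$ is a subring of
$\mathcal G$.

The map $X\to P$ given by $\lambda_i=\lambda(\av_i)$ is $W$-equivariant, and
$\widetilde U$ maps to $K$. So the identities of Lemma \ref{lem:Coxeter} show
that $(s_i\varphi)(\lambda)=f_i^{\lambda_i}\varphi(s_i\lambda)f_i^{-\lambda_i}$
defines an action of $W$ on $\mathcal G$. By Lemma \ref{lem:gamma}, $s_i$ agrees
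with the map of Theorem \ref{thm:main} on $\A_B$, and hence on $\LL_B$. The set
$\{z\in\mathcal K\mid s_i(z)\in\mathcal K\}$ is a skew subfield containing $\A_B$.
It is therefore all of $\mathcal K$.

2. Let $\ii_n$ be an enumeration of $I$ repeated $n$ times, and let $B_n$ be the
image of $B$ in $T_{\ii_n}\otimes\kk$. It is admissible by Lemma \ref{lem:adm}.
As a subalgebra of a $q$-polynomial ring, it is an Ore domain
\cite[Section 2.3]{K1}. By Theorem \ref{thm:main}, $W$ acts on
$\Frac\A_{B_n}$, and the natural map $\LL_B\to\Frac\A_{B_n}$ is equivariant. By
Lemma \ref{lem:form}, each non-zero element of $\A_B$, and hence of $\LL_B$, has
non-zero image for all large $n$. So $\LL_B$ embeds equivariantly in the
ultraproduct of the $\Frac\A_{B_n}$ with respect to a non-principal ultrafilter.
This ultraproduct is a skew field. Its skew subfield generated by $\A_B$ is also
generated by $\LL_B$, and so it is $W$-stable.
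\end{proof}

\begin{remark}
The enveloping algebra of any Lie algebra over a field embeds in a skew field
\cite{Cohn}. So in the Lie case part 1 applies to $B=U(\n_-)$ for every GCM.
\end{remark}

\end{document}
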